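\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{dfntn}[thrm]{Definition}
\newtheorem{rmrk}[thrm]{Remark}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bef}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
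\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bphi}{{\boldsymbol\phi}}
\newcommand{\bWm}{\mathbf{W}^{-1,p}(\Omega)}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mS}{\mathcal{S}}

\begin{document}

\title{Solvability of Navier-Stokes Equations with Forces of Low Regularity on Three-Dimensional Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The stationary Navier-Stokes equations on a bounded three-dimensional domain are shown to have a solution in $\bW^{1,p}_0(\Omega)$ for every force in $\bWm$ and every $1<p<\frac32$. This is the whole range in which existence was open. No smallness or symmetry is assumed, and all finite measures are admissible forces. The solution is never unique. The same conclusions hold for the evolutionary equations with forces in $L^q(0,T;\bWm)$, $1<p,q<\frac32$.
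\end{abstract}

\section{Introduction}

The subject of this paper is the solvability of the system
\begin{equation}\label{NS}
\left\{\begin{array}{l}-\nu\Delta\by+\div(\by\otimes\by)+\nabla\p=\bef\ \text{ in }\Omega,\\[1ex]
\div\by=0\ \text{ in }\Omega,\quad \by=0\ \text{ on }\Gamma,\end{array}\right.
\end{equation}
when the force $\bef$ is rough and of arbitrary size. Throughout, $\nu>0$, and $\Omega\subset\R^3$ is a bounded domain whose boundary $\Gamma$ is of class $C^3$.

Without the convective term, each $\bef\in\bWm$, $1<p<\infty$, produces a solution in $\bW_0^{1,p}(\Omega)$. For \eqref{NS} this property goes back to Leray \cite{Leray} if $p\ge2$, and it was proved by Serre \cite{Serre} for $p>\frac32$ and by Kim \cite{Kim} for $p=\frac32$. The exponent $\frac32$ is the scale-invariant one. Below it, convection is no longer a perturbation at small scales, and no a priori estimate is known. This range matters because the space $\mathbf M(\Omega)$ of finite vector measures, which is the control space in sparse optimal control \cite{CK19}, embeds into $\bWm$ only for $p<\frac32$. Casas and Kunisch \cite{CK21} single out existence for \eqref{NS} in this range as an open problem, and it is their reason for treating the evolutionary equations in two dimensions only.

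We solve this problem for all $1<p<\frac32$. Hence \eqref{NS} is solvable in $\bW_0^{1,p}(\Omega)$ for every $\bef\in\bWm$ and every $1<p<\infty$. The nature of the problem changes at $p=\frac32$: below this value, the solutions belonging to any fixed force are dense among the solenoidal fields of $\bL^p(\Omega)$.

We briefly recall related work. Small forces in scale-invariant spaces are treated in \cite{BBIS,PP}, and several small point forces in domains with boundary in \cite{BP}. Landau's explicit jets \cite{Landau} cover one point force of any size in $\R^3$. For the unforced equations, convex integration \cite{DS,BV} gives nontrivial stationary solutions in dimensions $d\ge4$ \cite{Luo}. Zhao \cite{Zhao} recently obtained such solutions, and a density theorem, for $d=3$. His solutions lie in $\bL^2$, and no integrability of their gradient is asserted. For the unforced evolutionary equations on the torus, flexibility is known with gradient in $L^1_tL^p_x$, $p<\infty$ \cite{CL}, and in $C_tL^p_x$ with $p$ slightly above $\frac65$ \cite{NW}.

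Our proof removes the residual of an approximate solution step by step, as in \cite{DS}. As in \cite{BCK,NW}, the corrections are localized copies of an exact solution. Here this solution satisfies the viscous equations, with zero force. It consists of two opposite jets issuing from a point, where it is barely more singular than $|x|^{-1}$. Seen from a distance it acts as a point stress, like a force-free particle in a suspension \cite{Batchelor}. Its construction was suggested by Schneider's formal analysis of the slow loss of momentum in a jet \cite{Schneider}. The size of each copy is selected by a stopping time argument, which is what permits an arbitrary force without loss in the exponent.

Section \ref{S2} states the stationary results and derives them from two propositions, which are proved in Sections \ref{S3} and \ref{S4}. Section \ref{S5} deals with the evolutionary equations. Two technical lemmas are proved in the Appendix.
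\vspace{2mm}

\noindent\textbf{NOTATION}\vspace{2mm}

We write $\|\cdot\|_t$ for the norm of $L^t$, $t'$ for the conjugate exponent, $(g)_Q$ for the mean of $g$ over $Q$, and $Mg$ for the Hardy-Littlewood maximal function of $g$ extended by zero. The ball of radius $R$ about the origin is $B_R$, and $\dev$ denotes the trace-free part of a matrix. The space $\bL^t_\sigma(\Omega)$ is the closure in $\bL^t(\Omega)$ of the solenoidal test fields. We set
\[
\bW_t=\{\by\in\bW_0^{1,t}(\Omega):\div\by=0\},\qquad \bX_p=\bW_p\cap\bL^{2p}(\Omega).
\]
The norm of $\bW_t$ is $\|\nabla\by\|_t$, and $\|\cdot\|_{-1,p}$ is the norm of the dual space $\bW_{p'}'$. Let $\mS$ be the solution operator of the stationary Stokes problem with viscosity one. For $1<t<\infty$ it is an isomorphism from $\bW_{t'}'$ onto $\bW_t$, and it is bounded from $\bL^t(\Omega)$ to $\bW^{2,t}(\Omega)$; see \cite[Theorem IV.6.1]{Galdi}. By scaling we take $\nu=1$ in all proofs.

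\section{Existence Results}\label{S2}

For $p<\frac32$ the space $\bW_p$ is not contained in $\bL^{2p}(\Omega)$. We work in $\bX_p$, so that each term of \eqref{NS} belongs to $\bWm$.

\begin{dfntn}
A field $\by\in\bX_p$ is a variational solution of \eqref{NS} if
\[
\int_\Omega(\nu\nabla\by-\by\otimes\by):\nabla\bphi\,dx=\langle\bef,\bphi\rangle\qquad\forall\bphi\in\bW_{p'}.
\]
\end{dfntn}

De Rham's theorem then provides $\p\in L^p(\Omega)/\R$ such that \eqref{NS} holds in the sense of distributions. Our main result is the following.

\begin{thrm}\label{T1}
Let $1<p<\frac32$. For every $\bef\in\bWm$, system \eqref{NS} has a variational solution $\by\in\bX_p$ with
\begin{equation}\label{est}
\|\nabla\by\|_p+\|\by\|_{2p}^2\le C\big(\|\bef\|_{-1,p}+\|\bef\|_{-1,p}^{\beta}\big),
\end{equation}
where $C=C(\Omega,\nu,p)$ and $\beta=\beta(p)>0$. Moreover, for every $\bef$ the set of all variational solutions is dense in $\bL^p_\sigma(\Omega)$.
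\end{thrm}

The proof also gives a solution that serves for all exponents at once.

\begin{crllr}\label{C1}
For every $\bef\in\mathbf M(\Omega)$ there are infinitely many solutions of \eqref{NS} that belong to $\bW_0^{1,p}(\Omega)$ for all $p<\frac32$. One of them satisfies $\|\nabla\by\|_p\le C_p(1+\|\bef\|_{\mathbf M(\Omega)})$ for all these $p$.
\end{crllr}

\begin{rmrk}
The range in Corollary \ref{C1} is optimal. Suppose that $\bef$ has an atom $\mathbf b\ne0$ at $x_0$, and test \eqref{NS} with $\bphi((x-x_0)/\rho)$, where $\bphi$ is a solenoidal test field with $\bphi(0)=\mathbf b$. As $\rho\to0$ the right hand side tends to $|\mathbf b|^2$, while the left hand side would tend to zero if $\by\in\bL^3(\Omega)$. Thus no solution lies in $\bL^3(\Omega)\supset\bW_{3/2}$. We do not claim that our solutions are limits of Leray solutions with regularized forces, or that they are smooth where $\bef$ is smooth.
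\end{rmrk}

The proof rests on two propositions. The first provides the exact solution from which the corrections are built.

\begin{prpstn}\label{P1}
There are a field $\bU=\curl\bA$ and a distribution $P$, with $\bA$ and $P$ smooth in $\R^3\setminus\{0\}$, such that
\[
-\Delta\bU+\div(\bU\otimes\bU)+\nabla P=0
\]
in the sense of distributions on all of $\R^3$. For all $k\ge0$ and $0<\gamma\le1$,
\begin{equation}\label{Ub}
|\nabla^k\bA|\le C_{k,\gamma}|x|^{-k-\gamma}\ \ (x\ne0),\qquad|\nabla^kP|\le C_k|x|^{-3-k}\ \ (|x|\ge\tfrac12).
\end{equation}
Furthermore, $\dev\int_{\R^3}\bU\otimes\bU\,dx=\sigma\dev(\be_3\otimes\be_3)$ with $\sigma\ne0$.
\end{prpstn}

The second is the correction step. For $\by\in\bX_p$ we denote by $\mE(\by)\in\bW_{p'}'$ the restriction of $\bef+\Delta\by-\div(\by\otimes\by)$ to $\bW_{p'}$.

\begin{prpstn}\label{P2}
Let $\mathcal P\subset(1,\frac32)$ be countable. There are $\eps_0>0$ and, for each $p\in\mathcal P$, constants $C,\gamma>0$ with the following property. Let $\bef\in\bWm$ and $\by\in\bX_p$ for all $p\in\mathcal P$, and let $0<\eta\le1$ and $0<\eps\le\eps_0\eta^5$. Put $\Lambda=1+\eps^{-1}\|\mE(\by)\|_{-1,p}$. Then there is a field $\hat\by$ such that, for all $p\in\mathcal P$, we have $\hat\by\in\bX_p$ and
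\begin{align}
\|\mE(\hat\by)\|_{-1,p}&\le C\eps\big(\eta\Lambda+\eta^{-5}\|\by\|_{2p}^2\big),\label{s1}\\
\|\nabla(\hat\by-\by)\|_p+\|\hat\by-\by\|_{2p}^2&\le C\eps^\gamma\Lambda,\label{s2}\\
\|\hat\by-\by\|_p&\le C\eta^{-2}\eps\Lambda^{1/2}.\label{s3}
\end{align}
\end{prpstn}

\begin{proof}[Proof of Theorem \ref{T1} and Corollary \ref{C1}]
Take $\mathcal P=\{p\}$ for the theorem and $\mathcal P=\mathbb Q\cap(1,\frac32)$ for the corollary. Let $\by^*$ be a solenoidal test field, and let $n_0$ be so large that $2^{-n}\le\eps_0n^{-5}$ for $n\ge n_0$. Starting from $\by_{n_0}=\by^*$, define $\by_{n+1}=\hat\by_n$ by Proposition \ref{P2} with $\eps=2^{-n}$ and $\eta=1/n$. Fix $p\in\mathcal P$ and set
\[
\Lambda_n=1+2^n\|\mE(\by_n)\|_{-1,p},\qquad Y_n=1+\|\by_n\|_{2p}^2,\qquad Z_n=Y_n+n^{-7}\Lambda_n.
\]
By \eqref{s1} and \eqref{s2},
\[
\Lambda_{n+1}\le C(n^{-1}\Lambda_n+n^5Y_n),\qquad Y_{n+1}\le Y_n+C2^{-\gamma n/2}(Y_n+\Lambda_n).
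\]
Hence $Z_{n+1}\le\max\{1+Cn^{-2},Cn^{-1}\}Z_n$, and so $Z_n\le CZ_{n_0}$ with $C$ independent of $n_0$. In particular $\Lambda_n\le Cn^7Z_{n_0}$. It follows that $\mE(\by_n)\to0$ and, by \eqref{s2}, that $\by_n$ converges in $\bX_p$. The limit $\by$ is a variational solution. Summing \eqref{s2} and \eqref{s3} gives
\[
\|\nabla(\by-\by^*)\|_p+\|\by-\by^*\|_{2p}^2\le C2^{-\gamma n_0/2}Z_{n_0},\qquad
\|\by-\by^*\|_p\le C2^{-3n_0/4}Z_{n_0}^{1/2},
\]
where $Z_{n_0}\le2+\|\by^*\|_{2p}^2+2^{n_0}\|\mE(\by^*)\|_{-1,p}$.

The second bound tends to zero as $n_0\to\infty$. This proves density, and with it the existence of infinitely many solutions. For $\by^*=0$ and the least admissible $n_0$, the first bound is at most $C(1+\|\bef\|_{-1,p})$. This proves the corollary, and also \eqref{est} unless $\|\bef\|_{-1,p}$ is small. In that case we choose $2^{-n_0}$ comparable to $\|\bef\|_{-1,p}$, or $\by=0$ if this norm vanishes, and obtain \eqref{est} with $\beta=\gamma/2$.
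\end{proof}

\section{Proof of Proposition \ref{P1}}\label{S3}

We drive two opposite jets by forces acting in two small balls, normalize the flow at unit distance, and shrink the balls to the origin. The main point is the a priori estimate in step (iv).

{\em (i) Axisymmetric fields.} We use cylindrical coordinates $(r,\theta,z)$. Superscripts denote components and the subscripts $r,z$ denote derivatives. A function of $(r,z)$ is regarded both as a function on $\R^3$ and as a function of $X=(Y,z)\in\R^4\times\R$ with $r=|Y|$. The Laplacian of $\R^5$ is then $\Delta_5=\Delta+\frac2r\partial_r$. Let $G=c|X|^{-3}$ be the fundamental solution of $-\Delta_5$. To a function $\xi(r,z)$, odd in $z$, we associate
\[
\varphi=G*\xi,\quad\psi=r^2\varphi,\quad\bA=r\varphi\,\be_\theta,\quad
\bu=\curl\bA=-r\varphi_z\be_r+(2\varphi+r\varphi_r)\be_3.
\]
Then $\curl\bu=r\xi\be_\theta$, and the unforced vorticity equation reads
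\begin{equation}\label{vort}
\Delta_5\xi=\bu\cdot\nabla\xi.
\end{equation}
Let $D_s$ be the closed ball of radius $s$ centered at $(r,z)=(0,2s)$. We call a continuous odd function $\xi=O(|z||X|^{-5})$ a {\em jet pair of size $s$} if it equals a positive constant on $D_s$ and satisfies \eqref{vort} in $\{z>0\}\setminus D_s$.

By elliptic regularity a jet pair is smooth outside $\pm D_s$ and is $C^2$ up to $\partial D_s$ from outside. By the maximum principle and Hopf's lemma, $\xi>0$ for $z>0$, and on $\partial D_s$ the gradient of $\xi$ is nonzero and points inward. The scaling $\bu\mapsto R\bu(R\,\cdot)$ maps jet pairs of size $s$ to jet pairs of size $s/R$.

{\em (ii) Existence of normalized jet pairs.} Put $b_\pm=z|X|^{-5}(2\mp|X|^{-1/2})$ and
\[
N(\xi)=\int_{|X|<1}z\xi\,dX+\sup_{|X|\ge1,\,z>0}\xi/b_+.
\]
We claim that for $0<s<\frac14$ there is a jet pair of size $s$ with $N(\xi)=1$. Let $\mathcal C\subset C_0(\R^5)$ be the closed convex set of odd functions $\xi(r,z)$ with $N(\xi)\le1$ and $0\le\xi\le(\int_{D_s}z\,dX)^{-1}$ for $z>0$. For $\xi\in\mathcal C$ the fields $\bu$ are locally bounded in $C^{1/2}$. If $z$ is read as the radial variable of $\R^3$, then $\varphi/z$ is the Newtonian potential of $\xi/z$ in $\R^7$. Therefore $N(\xi)\le1$ gives $|\varphi/z|+|X||\nabla(\varphi/z)|\le C|X|^{-3}$ for $|X|\ge2$, and so
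\begin{equation}\label{far}
|\bu|\le C|X|^{-2},\qquad|u^z|\le C|z||X|^{-3}\qquad(|X|\ge2),
\end{equation}
with $C$ independent of $s$. Since $-\Delta_5b_\pm=\pm\frac{11}4z|X|^{-15/2}$ and $\bu\cdot\nabla b_\pm=O(z|X|^{-8})$, there is an absolute constant $R_1$ such that $b_+$ is a supersolution and $b_-$ is a subsolution of $-\Delta_5+\bu\cdot\nabla$ in $\{|X|\ge R_1,\,z>0\}$.

Given $\xi\in\mathcal C$, solve $\Delta_5\Theta=\bu\cdot\nabla\Theta$ in $\{z>0\}\setminus D_s$, with $\Theta=1$ on $D_s$ and $\Theta=0$ on $\{z=0\}$ and at infinity, and extend $\Theta$ oddly. Exhaustion by bounded domains, Schauder estimates and the barrier $b_+$ give a unique solution. It is locally bounded in $C^{2,1/2}$ up to the boundary, uniformly over $\mathcal C$, and by comparison the supremum in $N(\Theta)$ can be restricted to $1\le|X|\le R_1$. Also $N(\Theta)\ge\int_{D_s}z\,dX$. Hence $\xi\mapsto\Theta/N(\Theta)$ is a continuous compact map of $\mathcal C$ into itself, and Schauder's fixed point theorem proves the claim.

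By \eqref{far} and scaled interior estimates, these jet pairs satisfy
\begin{equation}\label{far2}
|\nabla^k\varphi|\le C_k|X|^{-2-k}\qquad(|X|\ge3),
\end{equation}
uniformly in $s$. Any jet pair has the same decay, with its own constants.

{\em (iii) The force and the head pressure.} Let $\xi$ be a jet pair of size $s$ and put $\Psi=\psi+2z$. A direct computation gives
\[
-\Delta\bu+\div(\bu\otimes\bu)-\nabla\tfrac12|\bu|^2=\nabla(\Psi\xi)-\bh,\qquad
\bh=\Psi\nabla\xi+r(\xi_z\be_r-\xi_r\be_3).
\]
The field $\bh$ vanishes inside $\pm D_s$, and by \eqref{vort} it is curl-free outside. Thus $\bh=\nabla H$ outside, where $H(r,z)$ is even in $z$ and $O(|x|^{-3})$. Along a meridian of $\partial D_s$ we have $dH/dz=s|\nabla\xi|>0$. Extend $H$ continuously into the two balls as a function of $z$ alone. Then $\nabla H=\bh+F\be_3$, where $F$ is bounded, odd in $z$, supported in $\pm D_s$, and nonnegative in $D_s$. Define
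\[
\Phi=H-\Psi\xi,\qquad P=\Phi-\tfrac12|\bu|^2,\qquad\Pi(r,z)=\int_z^\infty F(r,z')\,dz'.
\]
The function $\Pi$ is nonnegative, supported in $\{r\le s,\,|z|\le3s\}$, and independent of $z$ for $|z|\le s$. In $\R^3$ we have
\begin{equation}\label{mom}
-\Delta\bu+\div(\bu\otimes\bu+\Pi\,\be_3\otimes\be_3)+\nabla P=0,\qquad
P=\mathcal R_i\mathcal R_j(u^iu^j)+\mathcal R_3^2\Pi,
\end{equation}
where $\mathcal R_i$ are the Riesz transforms. Testing with a solenoidal field that equals $(-x_1,-x_2,2x_3)$ in $B_{4s}$ and is supported in $B_{5s}$, we get
\begin{equation}\label{Pi}
\int\Pi\,dx\le C\Big(s+\int_{B_{5s}}|\bu|^2dx\Big).
\end{equation}
On the plane $z=0$ we have $\Phi=H$ and $H_r=r\xi_z\ge0$. Consequently
\begin{equation}\label{plane}
\Phi=H\le0\quad\text{on }\{z=0\}.
\end{equation}

The function $H$ is an axisymmetric counterpart of a function used by Amick \cite{Amick} for plane flows. It bounds the head pressure $\Phi$, wherever the stream function is large, by its value at a distant point of the axis.

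\begin{lmm}\label{Lhead}
Let $c>6s$. If $z\ge0$ and $\Psi(x)\ge c$, then $\Phi(x)\le\max\{0,\Phi(\frac c2\be_3)\}$.
\end{lmm}

\begin{proof}
Put $a=\Psi-c$ and $h=H-c\xi=\Phi+a\xi$. In $\{z>0\}\setminus D_s$ we have
\[
h_r=a\xi_r+r\xi_z,\qquad h_z=a\xi_z-r\xi_r,\qquad|\nabla h|^2=(a^2+r^2)|\nabla\xi|^2.
\]
The operator $L=-\Delta+\bu\cdot\nabla$ satisfies $L\Phi=-r^2\xi^2$, $La=r^2\xi$ and $L\xi=\frac2r\xi_r$ there. Hence
\[
-\Delta_5h+\bu\cdot\nabla h=-2\xi_z-2\nabla a\cdot\nabla\xi.
\]
Since $a^2+r^2$ vanishes only at $\frac c2\be_3$, we have $|\Delta_5h|\le C|\nabla h|$ locally away from this point, and the strong maximum principle applies in $\R^5$.

Recall that $h\le0$ on the plane and $h\to0$ at infinity. The largest value of $h$ on $D_s$ is taken at the top point $3s\be_3$. There the outer derivative $h_z=(6s-c)\xi_z$ is positive. So a positive maximum of $h$ over $\{z\ge0\}$ can only be attained at $\frac c2\be_3$, where $h=\Phi$. Finally, $\Phi\le h$ wherever $a\ge0$.
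\end{proof}

The next two lemmas are proved in the Appendix. The exponent $2$ in the first one is attained by strong Landau jets, and its precise value is needed below.

\begin{lmm}\label{Lloc}
Let $R\ge2^7s$ and $E\ge1$, and assume $\int_{B_L}|\bu|^2\le EL$ for all $L\ge R$. Then, for all $k\ge0$ and $\kappa>0$,
\[
|\nabla^k\bu|\le C_kE^{K_k}R^{-1-k},\qquad\Phi\le C_\kappa E^{2+\kappa}R^{-2}\qquad\text{on }\partial B_R.
\]
The constants depend only on their indices.
\end{lmm}

The second one adapts Delort's compactness argument for vorticity of one sign \cite{Delort}.

\begin{lmm}\label{Ldef}
Let $\xi_n$ be continuous, odd in $z$, and nonnegative for $z>0$. Assume that $\varphi_n=G*\xi_n\rightharpoonup\varphi$ in $H^1_{loc}(\R^5)$, and that $\nabla(\varphi_n-\varphi)\otimes\nabla(\varphi_n-\varphi)$ converges weakly$^*$ to a measure $\mathcal D$. Then $2\be\cdot\mathcal D\be\le\tr\mathcal D$ on $\{z\ne0\}$ for every unit vector $\be$. If $\be$ is the $z$-direction, this inequality holds on every open set $O$, symmetric in $z$, such that $\partial_z\varphi_n(\cdot,0)$ is bounded in $L^2_{loc}(O\cap\{z=0\})$.
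\end{lmm}

{\em (iv) The a priori estimate.} We now show that the scale-invariant energy of a strong jet pair cannot decay like a power of the distance.

\begin{lmm}\label{Lapr}
For each $\alpha\in(0,1)$ there is $E_\alpha$ with the following property. If a jet pair has size $s\le1$, $E=\int_{B_1}|\bu|^2$, and $\int_{B_R}|\bu|^2\le2ER^{1-\alpha}$ for all $R\ge s$, then $E\le E_\alpha$.
\end{lmm}

\begin{proof}
Suppose that there are such jet pairs with $E_n\to\infty$ and sizes $s_n\to s_*\in[0,1]$. Let $\bu_n,\varphi_n$ be the associated quantities divided by $E_n^{1/2}$, and let $P_n,\Phi_n,\Pi_n$ be those divided by $E_n$. They satisfy \eqref{mom} with viscosity $\nu_n=E_n^{-1/2}$, and $\int\Pi_n\le C$ by \eqref{Pi}.

Put $\vartheta=\alpha/2$. For $L\ge1$ and $\zeta\in C_c^\infty(B_L)$, the function $|\mathcal R_i\mathcal R_j\zeta|$ is bounded by $C\|\zeta\|_\infty^{1-\vartheta}(L\|\nabla\zeta\|_\infty)^\vartheta(1+|x|/L)^{-3}$. Hence
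\begin{equation}\label{Pb}
|\langle P_n,\zeta\rangle|\le CL^{1-\alpha}\|\zeta\|_\infty^{1-\vartheta}(L\|\nabla\zeta\|_\infty)^\vartheta.
\end{equation}
Along a subsequence, $P_n\to P$ as distributions, while $\Pi_n\to\Pi$ and $\bu_n\otimes\bu_n\to\bS$ as measures. Let $S^{rr},S^{rz},S^{zz}$ be the limits of $(u_n^r)^2,u_n^ru_n^z,(u_n^z)^2$. Then $\Phi_n\to\Phi=P+\frac12\tr\bS$, the distribution $P$ satisfies \eqref{Pb}, and
\begin{equation}\label{lim}
\div(\bS+\Pi\,\be_3\otimes\be_3)+\nabla P=0,\qquad1\le\tr\bS(\overline{B_L})\le2L^{1-\alpha}\quad(L\ge1).
\end{equation}
We shall reach a contradiction by proving $\bS=0$.

{\em Step 1.- Concentrations.} Let $O$ be the whole space if $s_*>0$, and the complement of the origin if $s_*=0$. In the second case $\tr\bS(\{0\})=0$, by the hypothesis for small $R$. Let $\chi(r,z)\in C_c^\infty(O)$ be independent of $z$ near the plane. Multiply the third component of \eqref{mom} by $\chi^2$ and integrate over $z>0$. Using $\div\bu_n=0$, $u_n^z=0$ on the plane, and \eqref{Pb}, we find
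\[
-\int_{z=0}P_n\chi^2=\int_{z=0}\big(\Pi_n\chi^2-2\nu_n\chi\chi_ru_n^r\big)+O(1).
\]
The term with $\Pi_n$ is at most $C/s_n$, and it vanishes for large $n$ if $s_*=0$. By \eqref{plane}, $-P_n\ge\frac12(u_n^r)^2$ on the plane. Hence $u_n^r$ is bounded in $L^2_{loc}(O\cap\{z=0\})$.

The identities
\[
r(u^r)^2=r^3\varphi_z^2,\quad r(u^z)^2=r^3\varphi_r^2+2(r^2\varphi^2)_r,\quad ru^ru^z=-r^3\varphi_r\varphi_z-r^2(\varphi^2)_z
\]
show that $\varphi_n$ is bounded in $H^1_{loc}(\R^5)$, so we may assume $\varphi_n\rightharpoonup\varphi$. By Rellich's theorem they also identify the defect measures of $(u_n^r)^2$ and $(u_n^z)^2$ with those of $(\partial_z\varphi_n)^2$ and $|\nabla_Y\varphi_n|^2$, and likewise for the mixed term off the axis. Lemma \ref{Ldef} therefore yields
\begin{equation}\label{conc}
S^{rr}\le S^{zz}\quad\text{on the Lebesgue null set }\{rz=0\}.
\end{equation}
Off this set, the density of $\mathcal D$ with respect to $\tr\mathcal D$ has its range in the meridional plane, and both its eigenvalues there are at most $\frac12$. So they are equal, and
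\begin{equation}\label{iso}
S^{rr}=S^{zz},\quad S^{rz}=0\quad\text{on }\{rz\ne0\},\qquad\text{provided that }\varphi=0.
\end{equation}

{\em Step 2.- $\Phi\le0$ in $\{r>0,\,z>0\}$.} Assume first $\varphi\ne0$. The $\varphi_n$ are positive and superharmonic for $z>0$. By the mean value inequality they are bounded below by a positive constant on each compact subset, for large $n$. So on a compact subset of $\{r>0,\,z>0\}$ the original stream functions exceed $c_n=\delta E_n^{1/2}$ for some $\delta>0$. Apply Lemma \ref{Lhead}, and then Lemma \ref{Lloc} with $R=c_n/2$, $E=2E_nR^{-\alpha}$ and $\kappa=\alpha$. On this subset we obtain
\[
\Phi_n\le CE_n^{-1}\big(E_n^{1-\alpha/2}\big)^{2+\alpha}E_n^{-1}=CE_n^{-\alpha^2/2}\longrightarrow0.
\]

If $\varphi=0$, then \eqref{iso} and the third component of \eqref{lim} show that $\Phi+\Pi$ is independent of $z$ in $\{r>0,\,z>0\}$. Test it with $\chi(r)L^{-1}g(z/L)$, where $g\in C_c^\infty(1,2)$ has integral one. By \eqref{Pb} and \eqref{lim} the result is $O(L^{-\alpha/2})$. Hence $\Phi=-\Pi\le0$.

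{\em Step 3.- $\Phi\le0$ in $\{r>0\}$.} Let $0\le\chi\in C_c^\infty(\{r>0\})$. Let $g_\delta(z)=g(z/\delta)$, where now $0\le g\le1$ is a cutoff equal to one near zero. Testing \eqref{lim} with $\chi\,(\int_0^zg_\delta)\,\be_3$ gives $\langle P+S^{zz}+\Pi,\chi g_\delta\rangle=O(\delta^{1-\vartheta})$. Since $\Phi$ is even in $z$, Step 2 implies
\[
\langle\Phi,\chi\rangle\le\langle\Phi,\chi g_\delta\rangle\le\tfrac12\langle S^{rr}-S^{zz},\chi g_\delta\rangle+O(\delta^{1-\vartheta}).
\]
By \eqref{conc} the limit of the right hand side as $\delta\to0$ is nonpositive.

{\em Step 4.- $\bS$ and $P$ are supported on the axis.} We use a weighted identity for the head pressure, in the spirit of \cite{FR}, with a test field that does not see a jet along the axis. Let $w=(1+|x|^2)^{-1/2}$ and $\bphi=\eta(r/\delta)\,rw\,\be_r$, where $\eta$ is smooth, nondecreasing, zero near $0$, and one on $[1,\infty)$. Then $|\bphi|\le1$, $|\nabla\bphi|\le Cw$ and $\div\bphi\ge\eta w$. For $\bv=v^r\be_r+v^z\be_3$ we compute
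\begin{align*}
\bv\otimes\bv:\nabla\bphi-\tfrac12|\bv|^2\div\bphi={}&-\tfrac12\eta w^3\big[(2+|x|^2)(v^z)^2+(x\cdot\bv)^2\big]\\
&+\frac{r}{2\delta}\eta'w\big((v^r)^2-(v^z)^2\big).
\end{align*}
The form in square brackets is positive definite for $r>0$. Let $\mu$ be the measure obtained by inserting $\bS$ into it. Test \eqref{lim} with $\chi_L\bphi$, where $\chi_L=\chi(\cdot/L)\ge0$ is a radial cutoff equal to one on $B_L$. The terms containing $\nabla\chi_L$ are $O(L^{-\alpha})$ uniformly in $\delta$, by \eqref{Pb}. Thus
\[
\langle-\Phi,\chi_L\div\bphi\rangle+\tfrac12\int\chi_L\eta w^3d\mu\le C\int_{\{0<r<\delta\}}\chi_L\,d\tr\bS+CL^{-\alpha}.
\]
Both terms on the left are nonnegative. Letting $\delta\to0$ and then $L\to\infty$, we get $\bS=0$ and $\Phi=P=0$ in $\{r>0\}$.

{\em Step 5.- Conclusion.} For $a\in C_c^\infty(\R)$ test \eqref{lim} with the solenoidal field $a(z)\be_3-\frac r2a'(z)\be_r$. By Step 4 it can be cut off in $r>2$ at no cost. We obtain
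\[
\int a'(z)\,d\big(S^{zz}-\tfrac12S^{rr}+\Pi\big)=0.
\]
So the projection of this measure onto the $z$-axis is a multiple of Lebesgue measure. The growth bound in \eqref{lim} forces the multiple to be zero. By \eqref{conc} the measure dominates $\frac14\tr\bS$. Hence $\bS=0$, which contradicts \eqref{lim}.
\end{proof}

{\em (v) Passage to the limit.} Let $\xi_s$ be the jet pairs of step (ii), with velocities $\bu_s$, and fix $\alpha\in(0,1)$. Let $\mathcal M$ be the maximum of $R^{\alpha-1}\int_{B_R}|\bu_s|^2$ over $s\le R\le3$, attained at $R_*$. If $\mathcal M$ is large, then \eqref{far} gives $\int_{B_R}|\bu_s|^2\le2\mathcal MR^{1-\alpha}$ for all $R\ge s$. Lemma \ref{Lapr} then applies to $R_*\bu_s(R_*\,\cdot)$ with $E=\mathcal MR_*^{-\alpha}\ge\mathcal M/3$. Therefore
\begin{equation}\label{Mor}
\int_{B_R}|\bu_s|^2dx\le C_\alpha R^{1-\alpha}\qquad(R\ge s),
\end{equation}
uniformly in $s$. As $\alpha$ is arbitrary, Lemma \ref{Lloc} and \eqref{far2} give $|\nabla^k\bu_s|\le C_{k,\gamma}|x|^{-1-k-\gamma}$ for $|x|\ge2^7s$ and $0<\gamma\le1$. Since $2\pi\psi$ is the flux through a spherical cap, $|\bA_s(x)|\le r\max_{\partial B_{|x|}}|\bu_s|$. Together with $\div\bA_s=0$ and $\curl\bA_s=\bu_s$, this yields the first estimate in \eqref{Ub} for $|x|\ge2^8s$.

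Along a sequence $s\to0$ we thus have $\bA_s\to\bA$ in $C^\infty_{loc}(\R^3\setminus\{0\})$. By \eqref{far} and \eqref{Mor}, $\bu_s\to\bU=\curl\bA$ in $\bL^2(\R^3)$, and by \eqref{Pi}, $\Pi_s\to0$ in $L^1$. So \eqref{mom} passes to the limit and gives the unforced equation. The bound on $P$ follows from the equation and \eqref{far2}.

It remains to show $\sigma\ne0$; the form of $\int\bU\otimes\bU$ follows from axial symmetry. Write $\curl\bU=r\xi\be_\theta$ away from the origin. Testing $\curl\bu_s$ with a cutoff of $zr\be_\theta$ gives
\begin{equation}\label{mass}
\int_{B_\rho}r^2z\,\xi_s\,dx\le C\rho\int_{B_{2\rho}}|\bu_s|\,dx.
\end{equation}
So no part of $N(\xi_s)=1$ is lost at the origin. The supremum in $N(\xi_s)$ is taken over $1\le|X|\le R_1$, and hence $\xi\ne0$. The strong maximum principle, Hopf's lemma and comparison with $b_-$ give $\xi\ge cz|X|^{-5}$ for $|X|\ge R_1$, $z>0$, with $c>0$.

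The fields $\bU^\rho=\rho^{-2}\bU(\cdot/\rho)$ are bounded by $C|x|^{-2}$. Along a sequence $\rho\to0$ they converge, smoothly away from the origin, to a field $\bU^0$ with $|\curl\bU^0|\ge cr|z||x|^{-5}$. Up to a gradient, $\Delta\bU^\rho$ equals $\div(\rho^{-3}(\bU\otimes\bU)(\cdot/\rho))$. If $\sigma$ were zero, the limit of this expression would be a gradient. Then $\curl\bU^0$ would be harmonic in $\R^3$ and decaying, hence zero. This contradiction completes the proof. \qed

\section{Proof of Proposition \ref{P2}}\label{S4}

The construction does not depend on $p$. In the estimates, $p\in\mathcal P$ is arbitrary.

{\em (i) Building blocks.} Fix $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$. For $0<\rho\le1$ put $\bw_\rho=\curl(\chi\bA(\cdot/\rho))$, which equals $\rho^{-1}\bU(\cdot/\rho)$ in $B_{1/2}$. By \eqref{Ub},
\begin{equation}\label{wb}
|\bw_\rho|+|x||\nabla\bw_\rho|\le C_\gamma\rho^\gamma|x|^{-1-\gamma}\qquad(0<\gamma\le1).
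\end{equation}
The distribution
\[
\bg_\rho=-\Delta\bw_\rho+\div(\bw_\rho\otimes\bw_\rho)+\nabla\big(\chi\rho^{-2}P(\cdot/\rho)\big)
\]
vanishes in $B_{1/2}$. So it is smooth, it is $O(\rho)$ with all its derivatives, and it has mean zero. Bogovskii's operator \cite[Section III.3]{Galdi} gives $\bg_\rho=\div\bG_\rho$ with $\bG_\rho$ supported in $B_1$. Testing with linear solenoidal fields, we see that $\dev\int\bG_\rho=\dev\int\bw_\rho\otimes\bw_\rho$. Thus
\begin{equation}\label{Gb}
\|\bG_\rho\|_{C^1}\le C\rho,\qquad\dev\int\bG_\rho\,dx=\rho\sigma\dev(\be_3\otimes\be_3)+O(\rho^2).
\end{equation}
We also set $\bw_0=0$ and $\bG_0=0$.

{\em (ii) Decomposition of the residual.} With $\bh=\mS\mE(\by)$, the symmetric tensor $\bR=-\nabla\bh-\nabla\bh^T$ satisfies $\mE(\by)=\div\bR$ on $\bW_{p'}$ and $\|\bR\|_p\le C\eps\Lambda$.

Write $\Omega$ as a finite union of bi-Lipschitz images $\Omega_l$ of the open unit cube. Split $\bR=\sum_l\bR^l$ by characteristic functions, with $\bR^l=0$ outside $\Omega_l$. The images of the dyadic cubes are called {\em cells}. Cells from different $\Omega_l$ are kept distinct and are never compared. A cell $Q$ of generation $k$ contains a ball $B(x_Q,2\ell_Q)$ with $\ell_Q=c2^{-k}$, has diameter at most $C\ell_Q$, and satisfies the $L^1$ Poincar\'e inequality with constant $C\ell_Q$.

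Let $\mF$ consist of the sets $\Omega_l$ and of all cells $Q$ of $\Omega_l$ with $(|\bR^l|)_Q>\eps\ell_Q^{-2}$. Summing a geometric series, we get
\begin{equation}\label{m}
m:=\sum_{Q\in\mF}\ell_Q^{-1}1_Q\le C(1+\eps^{-1}M\bR)^{1/2},\qquad\|m\|_{2p}^2\le C\Lambda.
\end{equation}
In particular, almost every point lies in only finitely many members of $\mF$. For $Q\in\mF$ let $\bR_Q$ be the restriction of $\bR^l$ to the points of $Q$ that lie in no smaller member of $\mF$. Then $\bR=\sum_Q\bR_Q$, and
\begin{equation}\label{stop}
(|\bR_Q|)_{Q'}\le4\eps\ell_{Q'}^{-2}\qquad\text{for every cell }Q'\subset Q.
\end{equation}
Indeed, a proper subcell either belongs to $\mF$, and then $\bR_Q$ vanishes on it, or satisfies the bound without the factor $4$. For $Q'=Q$ we average over the children.

Sums over $\mF$ will be estimated by a standard duality argument.

\begin{lmm}\label{Lsum}
Let $1<a<t<\infty$ and $\lambda_j\ge0$. If $h_j\ge0$ is supported in a cell $Q_j$ and $(h_j^t)_{Q_j}\le1$, then $\|\sum\lambda_jh_j\|_a\le C\|\sum\lambda_j1_{Q_j}\|_a$.
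\end{lmm}

\begin{proof}
For $0\le g\in L^{a'}$, H\"older's inequality gives $\int h_jg\le C\int_{Q_j}(Mg^{t'})^{1/t'}$. Since $t'<a'$, we have $\|(Mg^{t'})^{1/t'}\|_{a'}\le C\|g\|_{a'}$.
\end{proof}

{\em (iii) Cancellation of the means.} Let $Q\in\mF$. We diagonalize $\int\bR_Q$ and subtract its smallest eigenvalue if $\sigma>0$, or its largest one if $\sigma<0$. By \eqref{stop} this gives rotations $\mathcal O_j$ and numbers $0\le\rho_j\le C\eps$, indexed by $j=(Q,i)$ with $i=1,2,3$, such that
\[
\dev\int\bR_Q\,dx=\sum_{i=1}^3\ell_Q\rho_j\sigma\dev(\mathcal O_j\be_3\otimes\mathcal O_j\be_3).
\]
We choose $\eps_0\le1$ so that $\rho_j\le\frac12$. With $x'=\mathcal O_j^T(x-x_Q)/\ell_Q$ define
\[
\bw_j(x)=\ell_Q^{-1}\mathcal O_j\bw_{\rho_j}(x'),\qquad\bG_j(x)=\ell_Q^{-2}\mathcal O_j\bG_{\rho_j}(x')\mathcal O_j^T.
\]
Then $-\Delta\bw_j+\div(\bw_j\otimes\bw_j)=\div\bG_j$ on $\bW_{p'}$. By \eqref{Gb} there are constant matrices $\mathbf K_Q$ with $|\mathbf K_Q|\le C\eps^2\ell_Q^{-2}$ such that
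\[
\mathbf F_Q=\bR_Q-\sum_{i=1}^3\bG_{(Q,i)}-\mathbf K_Q1_Q\quad\text{satisfies}\quad\dev\int\mathbf F_Q\,dx=0.
\]
Put $\bv=\mS\div\sum_Q\mathbf F_Q$. We claim that
\begin{equation}\label{vb}
\|\nabla\bv\|_p\le C\eps\Lambda,\qquad\|\bv\|_{2p}\le C\eps\Lambda^{1/2}.
\end{equation}
The first bound follows from $\sum_Q|\mathbf F_Q|\le|\bR|+C\eps m^2$. For the second, let $\bg$ be a test field and $\bz=\mS\bg$. Since $(\nabla\bz)_Q$ is trace-free,
\[
\int\bv\cdot\bg=-\sum_{Q\in\mF}\int\mathbf F_Q:\big(\nabla\bz-(\nabla\bz)_Q\big).
\]
Telescoping with Poincar\'e's inequality gives
\[
|\nabla\bz(x)-(\nabla\bz)_Q|\le C\sum_{x\in Q'\subset Q}\ell_{Q'}(|\nabla^2\bz|)_{Q'}.
\]
Hence $|\int\bv\cdot\bg|\le C\int V|\nabla^2\bz|\le C\|V\|_{2p}\|\bg\|_{(2p)'}$, where
\[
V=\sum_{Q\in\mF}\sum_{Q'\subset Q}\ell_{Q'}(|\mathbf F_Q|)_{Q'}1_{Q'}.
\]
The terms $\bG_j$ and $\mathbf K_Q$ contribute at most $C\eps m$ to $V$. For a given cell $Q'$, only the smallest $Q\in\mF$ containing it can have $\bR_Q\ne0$ on $Q'$. So by \eqref{stop}, as in Hedberg's inequality \cite{Hedberg}, the terms $\bR_Q$ contribute at most
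\[
C\sum_{Q'\ni x}\min\{\eps\ell_{Q'}^{-1},\ell_{Q'}M\bR(x)\}\le C(\eps M\bR(x))^{1/2}.
\]
This proves \eqref{vb}.

{\em (iv) Position of the singularities.} The centers of the blocks must avoid each other and the places where $\by$ or $\bv$ is large. We achieve this by a small random shift. Let $a_j$ be independent and uniformly distributed in $B_\eta$. Let $\tilde\bw_j$ and $\tilde\bG_j$ be the translates of $\bw_j$ and $\bG_j$ by $\ell_Qa_j$. They are still supported in $Q$. Define
\[
\hat\by=\by+\bv+\sum_j\tilde\bw_j.
\]
Choose $\gamma>0$ with $2p(1+\gamma)<3$, so that also $p(2+\gamma)<3$. By \eqref{wb}, Lemma \ref{Lsum} and \eqref{m}, for every choice of the shifts,
\[
\Big\|\sum_j|\tilde\bw_j|\Big\|_{2p}\le C\eps^\gamma\Lambda^{1/2},\qquad\Big\|\sum_j|\nabla\tilde\bw_j|\Big\|_p\le C\eps^\gamma\Lambda.
\]
Thus the series converges in $\bX_p$, and \eqref{s2} follows with \eqref{vb}.

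On average the blocks are much smaller. Since $2p<3$, estimate \eqref{wb} with $\gamma=1$ gives, for each $x$,
\begin{equation}\label{av}
\big(\mathbb E|\tilde\bw_j(x)|^p\big)^{1/p}\le C\eta^{-2}\eps\ell_Q^{-1}1_Q(x).
\end{equation}
Let $b=|\bv|+C\eta^{-2}\eps m$, so that $\|b\|_{2p}\le C\eta^{-2}\eps\Lambda^{1/2}$. The tensor
\[
\mathbf N=\hat\by\otimes\hat\by-\by\otimes\by-\sum_j\tilde\bw_j\otimes\tilde\bw_j
\]
contains no product of a block with itself. Minkowski's inequality, independence and \eqref{av} therefore give the pointwise bounds $(\mathbb E|\hat\by-\by|^p)^{1/p}\le b$ and $(\mathbb E|\mathbf N|^p)^{1/p}\le2|\by|b+b^2$. Hence the inequalities \eqref{s3} and
\begin{equation}\label{Nb}
\|\mathbf N\|_p\le C\eta^{-2}\eps\Lambda^{1/2}\|\by\|_{2p}+C\eta^{-4}\eps^2\Lambda
\end{equation}
hold in expectation. Enumerate $\mathcal P=\{p_1,p_2,\dots\}$ and multiply the constants belonging to $p_k$ by $2^{k+2}$. By Markov's inequality, \eqref{s3} and \eqref{Nb} then hold for all $p\in\mathcal P$ with probability at least $\frac12$. We fix such shifts.

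{\em (v) The new residual.} The equations for $\bv$ and $\tilde\bw_j$ give
\[
\mE(\hat\by)=\div\Big(\sum_j(\bG_j-\tilde\bG_j)+\sum_Q\mathbf K_Q1_Q-\mathbf N\Big).
\]
By \eqref{Gb} the two sums are bounded by $C(\eta+\eps)\eps m^2$. Now \eqref{s1} follows from \eqref{m}, \eqref{Nb}, $\eps\le\eta^5$, and $\eta^{-2}\Lambda^{1/2}\|\by\|_{2p}\le\eta\Lambda+\eta^{-5}\|\by\|_{2p}^2$. \qed

\section{The Evolutionary Equations}\label{S5}

Let $I=(0,T)$ with $T<\infty$. We consider
\begin{equation}\label{ENS}
\left\{\begin{array}{l}\partial_t\by-\nu\Delta\by+\div(\by\otimes\by)+\nabla\p=\bef\ \text{ in }\Omega\times I,\\[1ex]
\div\by=0\ \text{ in }\Omega\times I,\quad\by=0\ \text{ on }\Gamma\times I,\quad\by(0)=\by_0,\end{array}\right.
\end{equation}
in the space used in \cite{CK21},
\[
\bW_{q,p}(0,T)=\{\by\in L^q(I;\bW_p):\partial_t\by\in L^q(I;\bW_{p'}')\}.
\]
We need two facts on the evolutionary Stokes system with zero initial value, valid for all exponents in $(1,\infty)$. Its solution operator is bounded from $L^q(I;\bWm)$ to $\bW_{q,p}(0,T)$ \cite[Theorem 2.5]{CK21}. It is also bounded from $L^q(I;\bL^p(\Omega))$ to $L^q(I;\bW^{2,p}(\Omega))\cap W^{1,q}(I;\bL^p(\Omega))$ \cite{GS}.

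\begin{thrm}\label{T2}
Let $1<p,q<\frac32$, $\bef\in L^q(I;\bWm)$ and $\by_0\in\bL^2_\sigma(\Omega)$. Then \eqref{ENS} has a solution $\by\in\bW_{q,p}(0,T)\cap L^{2q}(I;\bL^{2p}(\Omega))$, in the sense that $\by(0)=\by_0$ and the first equation holds in $L^q(I;\bW_{p'}')$. The set of these solutions is dense in $L^q(I;\bL^p_\sigma(\Omega))$.
\end{thrm}

In particular, every force in $L^q(I;\mathbf M(\Omega))$ with $q>1$ admits a solution on the whole interval. If $q\ge\frac32$, the theorem has to be applied with a smaller time exponent. We do not know whether this loss is necessary.

\begin{proof}
Add $-\partial_t\by$ to $\mE(\by)$. Read $\|\cdot\|_p$, $\|\cdot\|_{2p}$ and $\|\cdot\|_{-1,p}$ as the norms of $L^q(I;L^p)$, $L^{2q}(I;L^{2p})$ and $L^q(I;\bW_{p'}')$. We show that Proposition \ref{P2} remains true, with $\hat\by(0)=\by(0)$ and with $\|\partial_t(\hat\by-\by)\|_{-1,p}$ added to the left of \eqref{s2}. Put $k=\max\{p,q\}<\frac32$. Section \ref{S4} needs four changes.

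{\em Cells.} A cell of generation $n$ is now a product $Q\times J$, where $J$ is one of the $4^n$ equal subintervals of $I$. We replace $M$ by the composition of the maximal operators in $x$ and in $t$, which is bounded in the mixed norms \cite{FS}. Then \eqref{m} and \eqref{stop} hold as before. Lemma \ref{Lsum} holds in a mixed norm whenever the exponent $t$ there exceeds both exponents of the norm.

{\em Blocks.} We determine $\rho_j$ and $\mathcal O_j$ from $|J|^{-1}\iint\bR_Q$. In the definition of $\bw_j$ and $\bG_j$ we replace $\rho_j$ by $6\tau(1-\tau)\rho_j$, where $\tau\in(0,1)$ is the normalized time on $J$. Both fields are zero outside $J$. The factor $6\tau(1-\tau)$ has mean one, so the means cancel as before. By \eqref{Ub} with $\gamma=1$, the field $\partial_\rho(\chi\bA(\cdot/\rho))$ is bounded by $C|x|^{-1}$ and its gradient by $C|x|^{-2}$. Writing a curl as the divergence of an antisymmetric tensor, we get $\partial_t\bw_j=\div\bG_j'$, where $\bG_j'$ has zero mean in time and
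\[
|\bG_j'|\le C\eps\ell_Q^{-1}|x-x_Q|^{-1},\qquad|\nabla\bG_j'|\le C\eps\ell_Q^{-1}|x-x_Q|^{-2}.
\]
We use $\bG_j+\bG_j'$ in place of $\bG_j$. By Lemma \ref{Lsum}, $\|\sum|\bG_j'|\|_p\le C\eps\Lambda$, and the same holds for the translates. This bounds $\partial_t\sum\tilde\bw_j$. The contribution of $\bG_j'$ to $V$ is at most $C\eps\ell_Q^{-1}\log(C\ell_Q/|x-x_Q|)$ on $Q\times J$. On the same set,
\[
|\bG_j'-\tilde\bG_j'|\le C\eta\eps\int_0^1|x-x_Q-\lambda\ell_Qa_j|^{-2}d\lambda.
\]
As $2k<3$, Lemma \ref{Lsum} shows that these terms add at most $C\eps\Lambda^{1/2}$ to $\|V\|_{2p}$ and $C\eta\eps\Lambda$ to the new residual.

{\em Stokes correction.} Now $\bv$ solves the evolutionary Stokes system with $\bv(0)=0$, and $\bz$ solves the backward system with $\bz(T)=0$. On a cell, the mean oscillation of $\nabla\bz$ is at most $C\ell_Q(|\nabla^2\bz|+|\partial_t\bz|)_{Q\times J}$. To see this, compare $\nabla\bz(t)$ with $\int\zeta\nabla\bz(t)\,dx$, where $\zeta$ is a bump function of integral one on $B(x_Q,\ell_Q)$. The time derivative of this average is $-\int\partial_t\bz\otimes\nabla\zeta\,dx$. With the two Stokes estimates quoted above, \eqref{vb} follows as before.

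{\em Shifts.} We choose $\gamma$ with $2k(1+\gamma)<3$ and use $k$-th moments in \eqref{av}. Minkowski's inequality gives $\mathbb E\|g\|_p\le\|(\mathbb E|g|^k)^{1/k}\|_p$ in the mixed norm, so \eqref{s3} and \eqref{Nb} hold in expectation.

The iteration of Section \ref{S2} now applies. As $\by^*$ we take the Stokes solution with initial value $\by_0$ and zero force, plus an arbitrary solenoidal test field on $\Omega\times I$. These fields belong to $\bW_{2,2}(0,T)\subset\bW_{q,p}(0,T)\cap\bL^{10/3}(\Omega\times I)$, and they are dense in $L^q(I;\bL^p_\sigma(\Omega))$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{Lloc}]
By scaling we take $R=1$. Let $A_t=\{2^{-t}<|x|<2^t\}$. The force vanishes in $A_4$, and $\int\Pi\le CE$ by \eqref{Pi}. The exponent $K$ may change from line to line.

{\em Step 1.-} Multiply \eqref{vort} by $\xi\chi^2$, with $\chi$ radial and supported in $A_3$, and integrate over $\R^3$. The term $\frac2r\xi_r$ produces an integral over the axis with a favorable sign, and $|\chi_r|/r\le C|\nabla\chi|$. Thus
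\[
\int|\nabla(\chi\xi)|^2\le C\int\xi^2\big(|\nabla\chi|^2+(1+|\bu|)\chi|\nabla\chi|\big).
\]
By Sobolev's inequality, for $2\le t<t'\le3$,
\[
\|\xi\|_{L^6(A_t)}\le C(t'-t)^{-1}E^{1/4}\|\xi\|_{L^4(A_{t'})}.
\]
We interpolate $L^4$ between $L^6$ and $L^{1/4}$ and absorb the $L^6$ norm by the iteration lemma \cite[Lemma 6.1]{Giusti}. This gives $\|\xi\|_{L^6(A_2)}\le CE^K\|\xi\|_{L^{1/4}(A_3)}$. Inequality \eqref{mass} holds for every jet pair, and $(r^2|z|)^{-1/3}$ is locally integrable. So H\"older's inequality gives $\|\xi\|_{L^{1/4}(A_3)}\le CE^{1/2}$. Hence $\curl\bu$ is bounded by $CE^K$ in $L^6(A_2)$, and $\bu$ is bounded by $CE^K$ in $W^{1,6}(A_{3/2})$. Interior estimates for the Stokes system now bound each derivative of $\bu$ and of $\nabla P$ in $A_1$ by a power of $E$. This proves the first assertion.

{\em Step 2.-} Fix $\delta>0$ and split the formula for $P$ in \eqref{mom}. The sources outside $A_1$ contribute at most $C\int(|\bu|^2+\Pi)(1+|x|)^{-3}\le CE$ on $A_{1/2}$. The remaining part is bounded in $L^t$, $t>1$, by $C_t\||\bu|^2\|_{L^t(A_1)}$. By Step 1 this is at most $CE^{1+\delta}$ for $t$ close to one. Consequently
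\[
\|\Phi\|_{L^1(A_{1/2})}\le CE^{1+\delta},\qquad\|\Phi\|_{W^{1,\infty}(A_{1/2})}\le CE^K.
\]

{\em Step 3.-} We combine the maximum principle with a choice of good spheres, a device known for divergence-free drifts; see \cite{AD} and its references. Let $|x_0|=1$, $\frac18\le t<t'\le\frac14$, and $a(t)=1+\sup_{B(x_0,t)}\Phi^+$. Since $-\Delta\Phi+\bu\cdot\nabla\Phi\le0$, Caccioppoli's inequality and Step 2 give
\[
\|\Phi^+\|_{H^1(B(x_0,(t+t')/2))}^2\le C\int_{B(x_0,t')}(1+|\bu|)(\Phi^+)^2\le CE^{1+\delta}a(t')^{3/2},
\]
with $C$ depending on $t'-t$. The same bound holds for $\|\Phi^+\|_{H^1(\Sigma)}^2$ on some sphere $\Sigma$ about $x_0$ with radius between $t$ and $t'$. By the maximum principle, $a(t)\le1+\max_\Sigma\Phi^+$. We use $W^{1,b}(\Sigma)\subset C(\Sigma)$ with $b>2$ close to $2$, and interpolate between $H^1$ and $W^{1,\infty}$. The result is
\[
a(t)\le CE^{1/2+2\delta}a(t')^{3/4}.
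\]
Starting from $a(\frac14)\le CE^K$ and iterating $n$ times, we obtain $a(\frac18)\le CE^{2+8\delta+(3/4)^nK}$. Taking $\delta$ small and $n$ large proves the second assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Ldef}]
Let $0\le\chi\in C_c^\infty(\R^5)$ and $\mu_n=\chi\xi_n$. The difference between $\mu_n$ and $-\Delta_5(\chi\varphi_n)$ is bounded in $L^2$ and has fixed compact support, so it is compact in $\dot H^{-1}$. Hence $\mu_n\rightharpoonup\mu$ in $\dot H^{-1}$, and
\[
\int\chi^2\,d(\tr\mathcal D-2\be\cdot\mathcal D\be)=\lim_n\mathcal B(\mu_n)-\mathcal B(\mu),
\]
where $\mathcal B$ is the quadratic form with Fourier multiplier $(|k|^2-2(k\cdot\be)^2)|k|^{-4}$. This multiplier is the derivative of $(k\cdot\be)|k|^{-2}$ in the direction $\be$. Its kernel is therefore
\[
\mathcal K(X)=-(X\cdot\be)\,\partial_\be G(X)=3c\,(X\cdot\be)^2|X|^{-5}\ge0.
\]
Let $\mathcal B_\delta$ be the form with kernel $\mathcal K\,g(\cdot/\delta)$, where $0\le g\le1$ is a radial cutoff equal to one near zero. The kernel of $\mathcal B-\mathcal B_\delta$ is smooth, so this form passes to the limit. The multiplier of $\mathcal B_\delta$ is bounded by $C\min\{\delta^2,|k|^{-2}\}$, so $\mathcal B_\delta(\mu)\to0$ as $\delta\to0$. It suffices to prove $\mathcal B_\delta(\mu_n)\ge-C\delta$.

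If $\chi$ is supported on one side of the plane, then $\mu_n$ has one sign and $\mathcal B_\delta(\mu_n)\ge0$. Now let $\be$ be the $z$-direction, and let $\chi$ be even in $z$ and supported in $O$. Such $\chi$ suffice, by symmetry. Only pairs of points on opposite sides of the plane contribute negatively. With $X^*$ denoting the reflection of $X$,
\begin{align*}
\mathcal B_\delta(\mu_n)&\ge-C\delta\iint_{z,z'>0}\frac{z+z'}{|X^*-X'|^5}\,\mu_n(X)\mu_n(X')\,dX\,dX'\\
&=-C'\delta\int_{z=0}|\partial_z(G*\mu_n)|^2dY,
\end{align*}
by the semigroup property of the Poisson kernel. On the plane we have $0\le\partial_z(G*\mu_n)\le\|\chi\|_\infty\partial_z\varphi_n$, which is bounded in $L^2$ near the support of $\chi$. Away from this support, $\partial_z(G*\mu_n)\le C(1+|Y|)^{-5}\int z\mu_n\le C(1+|Y|)^{-5}$. So the last integral is bounded, and the proof is complete.
\end{proof}

\end{document}
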